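\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\uu{\boldsymbol{u}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\DD{\mathbb{D}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\tr{\operatorname{tr}}
\def\Ent{\operatorname{Ent}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Kuksin measures at positive temperature]{Kuksin measures for the two-dimensional Navier--Stokes equations at positive temperature}
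\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the small noise inviscid limit of the Navier--Stokes equations on $\TT^2$, when an arbitrary spatially colored random force is accompanied by thermal noise of arbitrarily small temperature. We prove that the stationary measures converge in total variation, without passing to subsequences, and characterize the limit by an equation averaged over the first integrals of the Euler equations. If the dissipation has at least the order of the bilaplacian, we identify the limit: it is the white noise Gibbs measure, whatever the force, and the convergence holds in relative entropy at an explicit rate.

The identification rests on a spectral property of the Euler equations. Their Liouville operator has no nonconstant eigenfunction in the corresponding Gaussian Sobolev space, so that the Euler dynamics is a relaxation enhancing flow on its own phase space.
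\end{abstract}

\maketitle

\section{Introduction}
This article concerns the limit $\nu\to0$ of the randomly forced Navier--Stokes equations
\begin{equation}\label{eq:NS}
\dd\omega+(\uu\cdot\nabla\omega+\nu A\omega)\,\dd t=\sqrt\nu\,\Psi\,\dd W_t+\sqrt{2\nu\theta}\,A^{1/2}\dd W'_t,\qquad \uu=\nabla^\perp\Delta^{-1}\omega,
\end{equation}
on the two-dimensional torus. Here $W,W'$ are independent cylindrical Wiener processes on $L^2$, and $\Psi$ is any Hilbert--Schmidt operator. The dissipation $A$ is a Fourier multiplier whose even symbol $\lambda_k$ is comparable to $|k|^{2s}$, with $s\ge1$. The main examples are $A=-\Delta$, where $s=1$, and $A=-\Delta+\eps\Delta^2$, where $s=2$. The last term in \eqref{eq:NS} is a heat bath at temperature $\theta$. For $A=-\Delta$ it is the curl of a space-time white noise.

If $\Psi=0$, the law $\gamma$ of spatial white noise of variance $\theta$, known as the enstrophy measure, is invariant for every $\nu$ \cite{AC90,DPD02}. If $\Psi\ne0$, the system is out of equilibrium and its stationary measure $\mu_\nu$ is not explicit. We define $\mu_\nu$ as the limit of the invariant measures of the Galerkin truncations; the existence of this limit is Proposition \ref{prop:fixed}. The limit points of $\mu_\nu$ as $\nu\to0$ are called \emph{Kuksin measures}.

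For a passive scalar, Bedrossian, Coti Zelati and Glatt-Holtz \cite{BCG16} showed that Kuksin measures are carried by the span of the $H^1$ eigenfunctions of the transport operator, and computed them for relaxation enhancing flows and shear flows. They emphasized that nothing comparable was available for the Euler equations. We obtain such information for every $\theta>0$. The transport operator is replaced by the Liouville operator $\BB$ of the Euler equations, and $H^1$ by the space $\DD$ of functionals $F\in L^2(\gamma)$ with $\int\|A^{1/2}DF\|_{L^2}^2\,\dd\gamma<\infty$.

\begin{theorem}\label{thm:main}
Let $s\ge1$, $\theta>0$, and let $\Psi$ be Hilbert--Schmidt.
\begin{enumerate}
\item As $\nu\to0$, the measures $\mu_\nu$ converge in total variation to a measure $\mu_0=\rho_0\gamma$ equivalent to $\gamma$. The function $\sqrt{\rho_0}$ belongs to $\DD$ and is a first integral of the Euler equations, and $\rho_0$ is characterized by the averaged equation \eqref{eq:averaged}.
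\item If $s\ge2$, then $\mu_0=\gamma$. Moreover, for $\nu\le1/2$ the relative entropy satisfies
\begin{equation}\label{eq:rate}
\Ent(\mu_\nu|\gamma)\le c\,\nu^{\frac{2s-4}{2s-1}}\quad\text{if } s>2,\qquad\quad
\Ent(\mu_\nu|\gamma)\le \frac{c}{|\log\nu|}\quad\text{if } s=2 .
\end{equation}
\end{enumerate}
\end{theorem}

The identification of the limit comes from a rigidity theorem for the inviscid dynamics.

\begin{theorem}\label{thm:spec}
If $s\ge2$, every eigenfunction of $\BB$ in $\DD$ is constant. If $s\ge1$, every eigenfunction of $\BB$ in $\DD$ with a finite Wiener chaos expansion is constant.
\end{theorem}

For $s\ge2$ we also deduce that the fluid at equilibrium relaxes faster than the viscous time $\nu^{-1}$ (Theorem \ref{thm:relax}), and that all the enstrophy injected by $\Psi$ is carried to infinite wavenumber (Corollary \ref{cor:flux}). For the Landau--Lifshitz heat bath, whose equilibrium is white noise in the velocity, convergence to the Gibbs measure holds for every $s>1$ (Theorem \ref{thm:LL}).

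Two questions are not settled here. For $1\le s<2$ in \eqref{eq:NS}, we prove that $\mu_0$ is unique, and that it is either $\gamma$ or non-Gaussian, but we do not decide which. We also prove nothing about the case $\theta=0$ originally considered by Kuksin, which behaves differently (see Remark \ref{rmk:zero}).

The scaling of the noise by $\sqrt\nu$ goes back to \cite{K04}. At zero temperature, the limit points are known to be nontrivial \cite{KS12} and to be carried by bounded vorticities \cite{GSV15}; see \cite{L20} for hyperviscosity. Their uniqueness is open. Kuksin \cite{K07} proposed to describe them by an averaged equation, under an ergodic hypothesis for the Euler flow. Recently, Sznitman and Widmayer \cite{SW26} identified the limit of the energy-enstrophy process for a Galerkin truncation with additional random stirring. At positive temperature, the inviscid dynamics was constructed in \cite{AC90,F18}, and invariant measures for perturbations of space-time white noise were studied at fixed viscosity in \cite{HZ24}. To our knowledge, Theorem \ref{thm:main} is the first result that determines the inviscid limit of the untruncated equations, apart from the cases in which $\mu_\nu$ is an explicit Gaussian independent of $\nu$. It requires neither stirring nor an ergodic hypothesis.

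The guiding idea is that the density of $\mu_\nu$ with respect to $\gamma$ is itself a passive scalar. It is advected by the Euler vector field, which is incompressible for $\gamma$, and diffused by the heat bath. The $H^1$ balance of \cite{BCG16} becomes a bound on Fisher information, of the kind introduced in \cite{BR95}. By analogy with \cite{BHN05,CKRZ08,FS24}, the limit should then be governed by the Sobolev eigenfunctions of the drift. Those linear results do not apply, since no flow is known to be generated by $\BB$. We use instead a divergence form of $\BB$, controlled by Wente's inequality \cite{W69}. To exclude eigenfunctions, we show that the Reynolds stress of the modes of size $K$ acts on the large scales with strength $K^{-2}$. A conserved functional that sees the large scales must therefore depend on those modes at least that strongly. The test functions that express this are related to the resolvent method for superdiffusivity of \cite{LQSY04}.

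\subsection*{Plan of the paper}
Section \ref{sec:inviscid} treats the Euler equations. It contains the proof of Theorem \ref{thm:spec} and a calculus for first integrals. In Section \ref{sec:limit} we construct $\mu_\nu$ and prove that the inviscid limit exists. Section \ref{sec:explicit} is devoted to the cases in which the limit is explicit.

\subsection*{General notation}
The letter $c$ stands for positive constants that may depend on $A$, $\Psi$ and $\theta$, but not on $\nu$ or on frequency cutoffs. The change of variables $\omega(t)=\sqrt\theta\,\tilde\omega(\sqrt\theta\,t)$ replaces $(\nu,\Psi,\theta)$ by $(\nu/\sqrt\theta,\Psi/\sqrt\theta,1)$, so we set $\theta=1$ from now on.

The torus $\TT^2=(\RR/2\pi\ZZ)^2$ carries normalized Lebesgue measure, and functions on it are real and mean-free. We write $\omega=\sum\omega_k\e^{ik\cdot x}$, with $k\in\ZZ^2\setminus\{0\}$, and $P_N$ for the projection on $|k|\le N$. With $\la\cdot,\cdot\ra$ the scalar product of $L^2$, we put
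\[
C=\tfrac12\Psi\Psi^*,\qquad Q=A+C,\qquad |h|_Q^2=\la Qh,h\ra .
\]
The operator $C$ has finite trace, and $|\cdot|_Q$ is equivalent to the $H^s$ norm.

\subsection*{Function spaces}
Integration against $\gamma$ is denoted by $\EE$, so that $\EE\,\omega_k\omega_l=\delta_{k,-l}$. The conditional expectation given $P_K\omega$ is $\EE_K$. The norm of $L^r(\gamma)$ is $\|\cdot\|_r$, and $\|\cdot\|=\|\cdot\|_2$.

Let $\CC$ be the space of smooth functions of finitely many modes, all of whose derivatives grow at most polynomially. Let $\CC_b$ consist of those that are bounded with bounded derivatives. We write $DF$ for the $L^2$ gradient and $D_k=\partial/\partial\omega_k$. The space $\DD$ is the completion of $\CC$ for the norm $(\|F\|^2+\cE(F))^{1/2}$, where
\[
\cE(F)=\EE\|A^{1/2}DF\|_{L^2}^2,
\]
and $\DD_b$ is the set of its bounded real elements. A random variable has \emph{degree at most $n$} if it lies in the sum of the Wiener chaoses of order at most $n$.

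The form $\cE$ is diagonal on the Wick monomials $:\!\omega_{k_1}\cdots\omega_{k_n}\!:$, with eigenvalues $\lambda_{k_1}+\dots+\lambda_{k_n}$. Hence $\DD$ embeds compactly in $L^2(\gamma)$, a Poincar\'e inequality holds, and
\begin{equation}\label{eq:tail}
\sum_{K\ \rm dyadic}K^{2s}\|F-\EE_KF\|^2\le c\,\cE(F).
\end{equation}
We also use the chain rule in $\DD$, the logarithmic Sobolev inequality
\[
\EE\big[F^2\log(F^2/\|F\|^2)\big]\le c\,\cE(F),
\]
and the equivalence of all $L^r$ norms, $1\le r<\infty$, on Hilbert space valued random variables of bounded degree. See \cite{B98} for these facts.

\section{The Euler equations with white noise vorticity}\label{sec:inviscid}
In Fourier variables the Euler equations read $\dot\omega_k=B_k$, where
\begin{equation}\label{eq:b}
B_k=\sum_{p+q=k}b(p,q)\,\omega_p\omega_q,\qquad
b(p,q)=\frac{p^\perp\cdot q}{2}\Big(\frac1{|q|^2}-\frac1{|p|^2}\Big)=\frac{(p^\perp\cdot k)\,\big((p-\frac k2)\cdot k\big)}{|p|^2|q|^2}.
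\end{equation}
Since $|p^\perp\cdot q|\le|k|\min(|p|,|q|)$, we have
\begin{equation}\label{eq:bbound}
|b(p,q)|\le\frac{|p+q|^2}{|p||q|},\qquad \|B_k\|^2\le c\,|k|^2\log(2|k|).
\end{equation}
Thus the $B_k$ are well-defined, mutually orthogonal elements of the second chaos.

The \emph{Liouville operator} is $\BB G=\sum_kB_kD_kG$, for $G\in\CC$. If $G$ depends only on $P_N\omega$, then $\EE_N\BB G=\BB^NG$, where $\BB^N$ is the Liouville operator of the Galerkin truncation. The truncated vector field is divergence-free and conserves $\|P_N\omega\|_{L^2}$. Therefore $\EE\,\BB G=0$, and $\BB$ is skew-symmetric on $\CC$.

\begin{definition}
A function $F\in L^2(\gamma)$ is an \emph{eigenfunction} of $\BB$ if, for some $\alpha\in\RR$,
\[
\EE[F\,\BB G]=-i\alpha\,\EE[FG],\qquad\forall G\in\CC.
\]
It is a \emph{first integral} if this holds with $\alpha=0$.
\end{definition}

By a cutoff argument it suffices to take $G\in\CC_b$. First integrals form a closed subspace of $L^2(\gamma)$.

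\subsection{Absence of regular eigenfunctions}
We begin with a normalized version of the Reynolds stress that the modes of size $K$ exert on the mode $k$.

\begin{lemma}\label{lem:stress}
Let $K$ be sufficiently large and $0<|k|\le K/\log K$. There is an element $\Theta_k$ of the second chaos, depending only on the modes $K<|p|\le5K$, such that
\begin{gather}
\EE_K[B_l\Theta_k]=\delta_{l,-k},\qquad \EE_K\BB\Theta_k=-\omega_k,\label{eq:stress1}\\
\|\Theta_k\|\le c\,K|k|^{-2},\qquad\|\BB\Theta_k\|\le c\,K^2|k|^{-2}.\label{eq:stress2}
\end{gather}
Moreover, $\BB\Theta_k+\omega_k$ belongs to the third chaos. For $|k|\le L\le K$, the sum of its Wick monomials that contain a mode of size at most $L$ has norm at most $c_LK$.
\end{lemma}

\begin{proof}
Fix a smooth radial $\eta:\RR^2\to[0,1]$, supported in $\{2<|\xi|<5\}$ and equal to $1$ on $\{3\le|\xi|\le4\}$. Set $\eta_k(p)=\eta(p/K)\,\eta((k-p)/K)$ and
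\begin{equation}\label{eq:Theta}
Z_k=2\sum_p\eta_k(p)\,b(p,k-p)^2,\qquad v(p)=\frac{\eta_k(p)\,b(p,k-p)}{Z_k},\qquad\Theta_k=\sum_pv(p)\,\omega_p\omega_{k-p}.
\end{equation}
At least $cK^2$ lattice points satisfy $\eta_k(p)=1$ and make an angle between $\pi/6$ and $\pi/3$ with $k$. At these points $|b(p,k-p)|\ge c|k|^2K^{-2}$, by \eqref{eq:b}. Hence $Z_k\ge c|k|^4K^{-2}$. Viewing $v$ as a function on $\RR^2$, we find
\begin{equation}\label{eq:v}
v(p)=v(k-p),\qquad|v|+K|\nabla v|\le c\,|k|^{-2}.
\end{equation}
This gives the bound on $\|\Theta_k\|$.

A monomial of $B_l$ containing a mode of size at most $K$ does not contribute to $\EE_K[B_l\Theta_k]$. This conditional expectation therefore equals $\EE[B_l\Theta_k]$, which is $\delta_{l,-k}$ by the choice of $Z_k$. Next,
\begin{equation}\label{eq:cubic}
\BB\Theta_k=2\sum_{a+m+q=k}v(q)\,b(a,m)\,\omega_a\omega_m\omega_q .
\end{equation}
Skew-symmetry gives $\EE[\omega_l\BB\Theta_k]=-\delta_{l,-k}$, so the first chaos component of \eqref{eq:cubic} is $-\omega_k$. The rest is the Wick ordered version of \eqref{eq:cubic}. Each of its monomials contains a mode $|q|>K$ and is annihilated by $\EE_K$. This proves \eqref{eq:stress1}.

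The squared norm of the Wick ordered sum is at most six times the sum of the squares of its coefficients, which we are free to symmetrize. On the support of $v(q)$, both $|q|$ and $|a+m|$ lie between $2K$ and $5K$. We distinguish two cases.

\medskip
\noindent$\diamond$ \emph{Case 1: $|a|,|m|>K$.} By \eqref{eq:bbound} and \eqref{eq:v}, the squares add up to at most
\[
c\,|k|^{-4}K^2\sum_{|a|>K}K^4|a|^{-4}\le c\,|k|^{-4}K^4 .
\]

\noindent$\diamond$ \emph{Case 2: $|a|\le K<|m|$, or the same with $a$ and $m$ exchanged.} Write
\[
2b(a,m)=\frac{a^\perp\cdot m}{|m|^2}-\frac{a^\perp\cdot m}{|a|^2}.
\]
The first term is bounded by $1$. The second describes sweeping by large scales, and we symmetrize it in $m$ and $q$. As $v(m)=v(q+a)$,
\[
(a^\perp\cdot m)\,v(q)+(a^\perp\cdot q)\,v(m)=(a^\perp\cdot k)\,v(q)+(a^\perp\cdot q)\big(v(q+a)-v(q)\big).
\]
By \eqref{eq:v}, for each $a$ we are left with $O(K^2)$ coefficients of size at most $c|k|^{-2}(1+|k|/|a|)$, all with $|m|,|q|>K$. Their squares add up to at most
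\[
c\,|k|^{-4}K^2\big(K^2+|k|^2\log K\big)\le c\,|k|^{-4}K^4 .
\]
This proves \eqref{eq:stress2}. Summing only over $|a|\le L$ gives the last assertion.
\end{proof}

We can now write any polynomial of the low modes as a time derivative, up to an error that involves the high modes. Let $\cN=\sum_k(\omega_kD_k-D_{-k}D_k)$ be the number operator, which equals $n$ on the $n$-th chaos.

\begin{lemma}\label{lem:corrector}
Let $f$ be a mean-zero polynomial of degree at most $n$ in the modes $|k|\le K/\log K$. Put $\varphi_k=-D_k\cN^{-1}f$ and $G_K=\sum_k\varphi_k\Theta_k$. Then $\EE_KG_K=0$, $\EE_K\BB G_K=f$, and
\[
\|G_K\|\le c_nK\|f\|,\qquad\|\BB G_K\|\le c_nK^2\|f\|+c_nK\Big(\sum_k\|\BB\varphi_k\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The first identity is clear. We have $\BB G_K=\sum_k(\BB\varphi_k)\Theta_k+\sum_k\varphi_k\BB\Theta_k$, so \eqref{eq:stress1} gives
\[
\EE_K\BB G_K=\sum_k(D_{-k}\varphi_k-\omega_k\varphi_k)=f.
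\]
For factors of bounded degree, $\|XY\|\le c_n\|X\|\|Y\|$. The estimates then follow from \eqref{eq:stress2} and the Cauchy--Schwarz inequality, because $\sum\|\varphi_k\|^2\le\|f\|^2$ and $\sum|k|^{-4}<\infty$.
\end{proof}

In view of \eqref{eq:tail}, the next statement implies Theorem \ref{thm:spec}.

\begin{theorem}\label{thm:rigidity}
Let $F\in L^2(\gamma)$ be a nonconstant eigenfunction of $\BB$. Then
\[
\liminf_{K\to\infty}K^2\|F-\EE_KF\|>0.
\]
If $F$ has finite degree, then $\liminf_{K\to\infty}K\|F-\EE_KF\|>0$.
\end{theorem}

\begin{proof}
Choose a mean-zero polynomial $f$ in finitely many modes, say $|k|\le L$, with $\EE[Ff]\ne0$. By Lemma \ref{lem:corrector}, $f=\EE_K(\BB G_K+i\alpha G_K)$ for large $K$. The eigenfunction equation then gives
\begin{equation}\label{eq:key}
\EE[Ff]=-\EE\big[(F-\EE_KF)(\BB G_K+i\alpha G_K)\big].
\end{equation}
The second factor has norm $O(K^2)$, which proves the first claim.

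Suppose that $F$ has degree exactly $n\ge1$, and take $f$ in the $n$-th chaos. Then $\varphi_k$ lies in the chaos of order $n-1$. Its product with a cubic Wick monomial whose three modes are larger than $L$ lies in the chaos of order $n+2$, and is orthogonal to $F-\EE_KF$. Such monomials can thus be removed from $\BB\Theta_k$ in \eqref{eq:key}. By Lemma \ref{lem:stress}, what remains of the second factor has norm $O(K)$.
\end{proof}

\begin{remark}
The renormalized energy $H=\frac12\sum|k|^{-2}(|\omega_k|^2-1)$ is a first integral, and $\|H-\EE_KH\|$ is comparable to $K^{-1}$. The second claim is therefore sharp, and Theorem \ref{thm:spec} would be false for every $s<1$.
\end{remark}

\subsection{A calculus for first integrals}
Let $\psi=\Delta^{-1}\omega$ be the stream function. By the embedding $W^{1/2,8}\subset L^\infty$, the random variable $\|\psi\|_{L^\infty}$ has moments of all orders, and $\|\psi-P_N\psi\|_{L^\infty}\to0$ in $L^2(\gamma)$. The trilinear form
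\[
T(f,g,h)=\int_{\TT^2}f\,\nabla^\perp g\cdot\nabla h\,\dd x
\]
is totally antisymmetric. For $F,G\in\DD$ we define
\[
\{F,G\}=T(\psi,DG,DF),\qquad M(\omega)=\sup_{|g|_Q,|h|_Q\le1}|T(\psi,g,h)|.
\]
The bracket is antisymmetric and is a derivation in each argument. We have $M\le c\|\psi\|_{L^\infty}$ and $|\{F,G\}|\le M|DF|_Q|DG|_Q$.

\begin{lemma}\label{lem:bracket}
We have $\EE[F\,\BB G]=\EE\{F,G\}$ for all $F\in\DD$ and $G\in\CC$. Moreover, $M\in\DD$ and $|DM|_Q\le c$ almost surely.
\end{lemma}

\begin{proof}
By density, we may assume that $F$ and $G$ are smooth functions of $P_N\omega$, and replace $\omega$ by $P_N\omega$ on both sides. Then $\BB^NG=\la\omega,X\ra$, with $X=P_N(\nabla^\perp\psi\cdot\nabla DG)$. In a real orthonormal basis $(e_i)$ of eigenfunctions of $\Delta$,
\[
\operatorname{div}X=\sum_iT(e_i,\Delta^{-1}e_i,DG)+\sum_{i,j}T(e_i,\psi,e_j)\,\la D^2G\,e_i,e_j\ra=0
\]
by antisymmetry. Gaussian integration by parts gives $\EE[F\BB G]=\EE\la DF,X\ra=\EE\{F,G\}$.

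We claim that the seminorm $M$ satisfies $M(\omega)\le c\|\omega\|_{H^{-s}}$ for smooth $\omega$. For $s=1$ this is Wente's inequality. In general, if $k+p+q=0$, then $|k|\le2|p||q|$, and $|p^\perp\cdot q|$ is at most the product of the two smallest of $|k|,|p|,|q|$. Hence
\[
\frac{|k|^{s-2}\,|p^\perp\cdot q|}{|p|^s|q|^s}\le\frac{2^{s-1}}{\max(|k|,|p|,|q|)}.
\]
By symmetry, the claim follows from the following bound for nonnegative sequences:
\[
\sum_{|k|\le|p|}\frac{x_p\,y_{-k-p}\,z_k}{|p|}\le\Big(\sum_{|k|\le|p|}\frac{x_p^2}{|p|^2}\Big)^{1/2}\|y\|_{\ell^2}\|z\|_{\ell^2}\le c\,\|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2}.
\]
Consequently $M_N=M(P_N\,\cdot)$ is Lipschitz, with $|DM_N|_Q\le c$. As $M_N\to M$ in $L^2(\gamma)$, the lemma follows.
\end{proof}

The bracket of two elements of $\DD$ need not be integrable. We therefore use the cutoffs $\zeta_R=\zeta(M/R)$, where $\zeta:\RR\to[0,1]$ is smooth, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$.

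\begin{lemma}\label{lem:extension}
Let $F\in\DD$, $V\in L^2(\gamma;H^{-s})$ and $\delta\ge0$ satisfy
\[
\big|\EE[F\,\BB G]-\EE\la V,DG\ra\big|\le\delta\|G\|_\infty,\qquad\forall G\in\CC_b.
\]
Then
\[
\limsup_{R\to\infty}\big|\EE[\zeta_R\{F,G\}]-\EE\la V,DG\ra\big|\le\delta\|G\|_\infty,\qquad\forall G\in\DD_b.
\]
\end{lemma}

\begin{proof}
Let $\ell(G)=\EE\{F,G\}-\EE\la V,DG\ra$. By mollification, $|\ell(G)|\le\delta\|G\|_\infty$ for bounded Lipschitz functions of finitely many modes. In particular this holds for $G\zeta(M_N/R)$, with $G\in\CC_b$. The gradients of these functions are bounded in $L^\infty(\gamma;H^s)$, so they converge weakly-$*$ to $D(G\zeta_R)$ as $N\to\infty$. Since $M|DF|_Q$ is integrable, we get $|\ell(G\zeta_R)|\le\delta\|G\|_\infty$.

This inequality extends to $G\in\DD_b$ by approximation in $\DD$, because $D(G\zeta_R)$ vanishes where $M>2R$. Finally, the terms in which the derivative falls on $\zeta_R$ are bounded by
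\[
c\,\|G\|_\infty\,\EE\big[(|DF|_Q+\|V\|_{H^{-s}})\mathbf 1_{M\ge R}\big],
\]
which tends to zero as $R\to\infty$.
\end{proof}

\begin{corollary}\label{cor:chain}
A real $F\in\DD$ is a first integral if and only if $\EE[\zeta_R\{F,G\}]\to0$ as $R\to\infty$, for every $G\in\DD_b$. If $F_1,F_2\in\DD$ are real first integrals and $\Phi\in C_c^\infty(\RR^2)$, then $\Phi(F_1,F_2)$ is a first integral.
\end{corollary}

\begin{proof}
The first statement follows from Lemmas \ref{lem:bracket} and \ref{lem:extension}. For the second, the bracket is antisymmetric and the Hessian of $\Phi$ is symmetric, so that pointwise
\[
\{\Phi(F_1,F_2),G\}=\sum_{i=1,2}\{F_i,G\,\partial_i\Phi(F_1,F_2)\}.\qedhere
\]
\end{proof}

\section{Inviscid limit of the stationary measures}\label{sec:limit}
We call $\rho$ an \emph{admissible density} if $\rho\ge0$, $\EE\rho=1$, $\sqrt\rho\in\DD$, and $\rho\in L^r(\gamma)$ for some $r>1$. Writing $D\rho=2\sqrt\rho\,D\sqrt\rho$, we define its Fisher information and its diffusive current by
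\[
I(\rho)=4\,\cE(\sqrt\rho),\qquad j(\rho)=Q\,D\rho-\rho\,C\omega .
\]
The random variable $w=\|C^{1/2}\omega\|_{L^2}$ has moments of all orders, and $|\la C\omega,h\ra|\le w|h|_Q$. We also set $f_\Psi=w^2-\tr C$, an element of the second chaos.

\subsection{Galerkin approximations and uniform bounds}
The Galerkin truncation of \eqref{eq:NS} is an elliptic diffusion on $P_NL^2$, with generator
\[
G\mapsto\BB^NG+\nu\big(\tr(QD^2G)-\la A\omega,DG\ra\big).
\]
Fix $\kappa\ge1$ with $C\le\kappa A$, and let $r_0=1+1/(2\kappa)$. For $0<a<1/(1+\kappa)$, the function $\exp(a\|\omega\|_{L^2}^2/2)$ is a Lyapunov function. Hence there is a unique invariant probability measure. It integrates this function and has a smooth positive density.

Apply the Harnack inequality and interior gradient estimates on balls of radius $(1+\|\omega\|_{L^2})^{-2}$. They show that the Lebesgue density is $O(\exp(-a\|\omega\|_{L^2}^2/2))$ for each such $a$, and that its logarithmic gradient grows at most quadratically, with constants depending on $\nu$ and $N$. Since $r_0(1-a)<1$ for $a$ close to $1/(1+\kappa)$, this justifies the integrations by parts below.

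Let $\rho=\rho^N_\nu$ be the density of the invariant measure with respect to the law of $P_N\omega$ under $\gamma$. Stationarity reads
\begin{equation}\label{eq:FP}
\EE[\rho\,\BB G]=\nu\,\EE\la j(\rho),DG\ra .
\end{equation}
At the Galerkin level, test functions depend only on $P_N\omega$, and $C$ stands for $P_NCP_N$.

\begin{lemma}\label{lem:apriori}
Uniformly in $\nu>0$ and $N$, the density $\rho=\rho_\nu^N$ satisfies
\begin{equation}\label{eq:apriori}
I(\rho)\le\tr C,\qquad I(\rho)\le\EE[\rho f_\Psi],\qquad\|\rho\|_{r_0}\le c .
\end{equation}
Let $\chi\in C_c^\infty(\RR)$, let $\beta$ be a primitive of $\chi$, and put $[\chi]=\sup_t|t\chi'(t)|$. Then for $G\in\CC_b$,
\begin{equation}\label{eq:renorm}
\big|\EE[\beta(\rho)\BB G]-\nu\,\EE\la\chi(\rho)j(\rho),DG\ra\big|\le c\,\nu\,[\chi]\,\|G\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $r\in\{1,r_0\}$, let
\[
g=\rho^{r/2},\qquad X=\EE\la CDg,Dg\ra,\qquad Y=\EE[g\la C\omega,Dg\ra].
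\]
Test \eqref{eq:FP} with $\log\rho$ if $r=1$, and with $\rho^{r-1}$ otherwise. The left side vanishes, and we obtain $4\cE(g)+4X=2rY$. Integration by parts gives $2Y=\EE[g^2f_\Psi]$, which for $r=1$ proves the second bound in \eqref{eq:apriori}.

Expanding $\EE\|C^{1/2}(2Dg-g\omega)\|_{L^2}^2\ge0$, we find $2Y\le4X+\tr C\,\|g\|^2$. Therefore
\[
4\cE(g)\le4(r-1)\kappa\,\cE(g)+r\tr C\,\|g\|^2 .
\]
For $r=1$ this is the first bound. For $r=r_0$ it gives $\cE(g)\le c\|g\|^2$. With $\Lambda(r)=\log\EE\rho^r$, the logarithmic Sobolev inequality turns this into $r_0\Lambda'(r_0)-\Lambda(r_0)\le c$. Since $\Lambda$ is convex and $\Lambda(1)=0$, the left side is at least $\Lambda(r_0)/(r_0-1)$. This proves the third bound.

Finally, test \eqref{eq:FP} with $\chi(\rho)G$. By skew-symmetry, the left side is $\EE[\beta(\rho)\BB G]$. The right side consists of the term displayed in \eqref{eq:renorm} and of $\nu\,\EE[G\chi'(\rho)\la j(\rho),D\rho\ra]$. The bounds \eqref{eq:apriori} control $\la j(\rho),D\rho\ra/\rho$ in $L^1(\gamma)$, and \eqref{eq:renorm} follows.
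\end{proof}

Since $\DD$ embeds compactly in $L^2(\gamma)$, any sequence of densities obeying \eqref{eq:apriori} has a subsequence that converges in $L^r(\gamma)$ for all $r<r_0$. The limit is admissible and obeys \eqref{eq:apriori}. Along this subsequence, $\sqrt\rho$ and $\beta(\rho)$ converge weakly in $\DD$, and
\[
\chi(\rho)j(\rho)=QD\beta(\rho)-\rho\chi(\rho)C\omega
\]
converges weakly in $L^2(\gamma;H^{-s})$. In particular, every limit point of $\rho_\nu^N$ as $N\to\infty$ satisfies \eqref{eq:apriori}, \eqref{eq:renorm}, and the stationary Fokker--Planck equation \eqref{eq:FP} for all $G\in\CC$.

\subsection{A comparison principle}
As in finite-dimensional uniqueness proofs \cite{BKRS15}, we compare two densities through their ratio.

\begin{lemma}\label{lem:comparison}
Let $\rho,\sigma$ be admissible densities such that, for all $\Phi\in C_c^\infty(\RR^2)$,
\begin{equation}\label{eq:comparison}
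\EE\la j(\rho),D\,\partial_1\Phi(\rho,\sigma)\ra+\EE\la j(\sigma),D\,\partial_2\Phi(\rho,\sigma)\ra=0 .
\end{equation}
Then $\rho=\sigma>0$ almost surely, and $\log\rho\in\DD$.
\end{lemma}

\begin{proof}
Let $m=\rho+\sigma$. Since $j$ is linear, \eqref{eq:comparison} also holds for the pair $(\rho,m)$. The functions $|Dm|_Q^2/m$ and $mw^2$ are integrable.

For $\delta>0$, take $\Phi=\Phi(m)$ with $\Phi'(m)=\zeta(m/R)/(m+\delta)$, and let $R\to\infty$. By dominated convergence,
\[
\EE|D\log(m+\delta)|_Q^2=\EE\Big[\frac m{m+\delta}\la C\omega,D\log(m+\delta)\ra\Big].
\]
The left side is therefore at most $\|w\|^2$. By the Poincar\'e inequality, the variance of $\log(m+\delta)$ stays bounded as $\delta\to0$. So does its mean, because $m>0$ on a set of positive measure. We conclude that $m>0$ almost surely and that $\log m\in\DD$.

Put $h=\rho/m$ and $Dh=(D\rho-hDm)/m$. Then $m|Dh|_Q^2$ is integrable, and
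\[
j(\rho)=h\,j(m)+m\,QDh.
\]
Take $\Phi=\rho^2g(m)/(2m)$, where $g(m)=\zeta(\eps\log m)$ and $0<\eps<1$. Its partial derivatives are $\partial_\rho\Phi=hg$ and $\partial_m\Phi=-\frac12h^2(g-mg')$. Thus \eqref{eq:comparison} becomes
\[
\EE\big[g\,m|Dh|_Q^2\big]=-\EE\Big[mg'h\,\la QDm+j(m),Dh\ra+h^2\Big(g'+\frac{mg''}2\Big)\la j(m),Dm\ra\Big].
\]
As $|mg'|+|m^2g''|\le c\,\eps$, the right side is $O(\eps)$. Letting $\eps\to0$ gives $Dh=0$.

It follows that $hg(m)\in\DD$ has gradient $h\,mg'\,D\log m$, so that $\cE(hg(m))=O(\eps^2)$. By the Poincar\'e inequality, $h$ is constant. Since $\EE\rho=\EE\sigma$, we have $h=1/2$.
\end{proof}

\begin{proposition}\label{prop:fixed}
For every $\nu>0$, the densities $\rho_\nu^N$ converge in $L^1(\gamma)$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $\rho,\sigma$ be two limit points, and let $\Phi$ be supported in $(-a,a)^2$. There are cutoffs $\chi$ equal to $1$ on $[-a,a]$ with $[\chi]$ arbitrarily small. Apply Lemma \ref{lem:extension} to \eqref{eq:renorm}, with $G=\partial_1\Phi(\rho,\sigma)$. Since $\chi(\rho)=1$ wherever $DG\ne0$, we get
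\[
\lim_{R\to\infty}\EE\big[\zeta_R\{\rho,\partial_1\Phi(\rho,\sigma)\}\big]=\nu\,\EE\la j(\rho),D\,\partial_1\Phi(\rho,\sigma)\ra .
\]
The same holds for $\sigma$ and $\partial_2\Phi$. The two brackets add up to $\partial_1\partial_2\Phi\,(\{\rho,\sigma\}+\{\sigma,\rho\})=0$, so Lemma \ref{lem:comparison} gives $\rho=\sigma$.
\end{proof}

We denote the limit by $\rho_\nu$, and set $\mu_\nu=\rho_\nu\gamma$.

\subsection{The averaged equation}
The following is the precise form of the first part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:averaged}
Let $s\ge1$. There is exactly one admissible density $\rho_0$ such that $\sqrt{\rho_0}$ is a first integral and
\begin{equation}\label{eq:averaged}
\EE\la Q\,D\rho_0-\rho_0\,C\omega,\,DG\ra=0
\end{equation}
for every first integral $G\in\DD_b$ with $\EE[\rho_0|DG|_Q^2]<\infty$. This density is positive, $\log\rho_0\in\DD$, and $\rho_\nu\to\rho_0$ in $L^r(\gamma)$ as $\nu\to0$, for every $r<r_0$.
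\end{theorem}

\begin{proof}
Let $\rho_0$ be a limit point of $\rho_\nu$ as $\nu\to0$. Passing to the limit in \eqref{eq:renorm}, we see that every $\beta(\rho_0)$ is a first integral. So is $\sqrt{\rho_0}$, which is a limit in $L^2(\gamma)$ of such functions.

Let $G\in\DD_b$ be a first integral. As $\beta(\rho_\nu)\in\DD_b$, Corollary \ref{cor:chain} and antisymmetry give
\[
\lim_{R\to\infty}\EE[\zeta_R\{\beta(\rho_\nu),G\}]=0.
\]
Apply Lemma \ref{lem:extension} to \eqref{eq:renorm} and divide by $\nu$. This yields
\[
\big|\EE\la\chi(\rho_\nu)j(\rho_\nu),DG\ra\big|\le c\,[\chi]\,\|G\|_\infty .
\]
By weak convergence, the same bound holds for $\rho_0$. Now take cutoffs $0\le\chi_n\le1$ with $\chi_n\to1$ pointwise and $[\chi_n]\to0$. If $\EE[\rho_0|DG|_Q^2]<\infty$, dominated convergence gives \eqref{eq:averaged}.

Suppose that $\rho$ and $\sigma$ both have the properties in the statement, and let $\Phi\in C_c^\infty(\RR^2)$. Corollary \ref{cor:chain}, applied to $\sqrt\rho$ and $\sqrt\sigma$, shows that the functions $\partial_i\Phi(\rho,\sigma)$ are first integrals in $\DD_b$. Both densities are bounded where the gradients of these functions do not vanish. Hence each term in \eqref{eq:comparison} is zero. Lemma \ref{lem:comparison} gives uniqueness, positivity and $\log\rho_0\in\DD$. Since there is only one limit point, the whole family converges.
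\end{proof}

\begin{corollary}
If $s\ge2$, then $\mu_0=\gamma$. If $s\ge1$ and $\mu_0$ is Gaussian, then $\mu_0=\gamma$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:spec} applied to $\sqrt{\rho_0}$. For the second, $\log\rho_0\in\DD$ is a first integral, being a limit in $L^2(\gamma)$ of functions $\beta(\rho_0)$. By the Feldman--H\'ajek theorem \cite{B98}, the logarithm of the density of a Gaussian measure equivalent to $\gamma$ has degree at most two. Theorem \ref{thm:spec} applies again.
\end{proof}

\section{Explicit limits}\label{sec:explicit}

\subsection{The rate of convergence}
For a real mean-zero $f$, let
\[
\|f\|_-=\sup\{\EE[fF]:F\in\DD\text{ real},\ \cE(F)\le1\}.
\]
The distance to equilibrium is controlled by how well $f_\Psi$ can be approximated in this norm by a time derivative.

\begin{lemma}\label{lem:variational}
For every real odd polynomial $G\in\CC$ of degree at most three,
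\begin{equation}\label{eq:variational}
I(\rho_\nu)^{1/2}\le c\,\|f_\Psi-\BB G\|_-+c\,\nu\,\cE(G)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=\rho_\nu$ and $I=I(\rho)$. If $U\in\DD$ has degree at most four, H\"older's inequality and the bound $\|\rho\|_{r_0}\le c$ give
\begin{equation}\label{eq:holder}
\EE\big[|D\rho|_Q|DU|_Q\big]\le c\,I^{1/2}\big(\EE[\rho|DU|_Q^2]\big)^{1/2}\le c\,I^{1/2}\cE(U)^{1/2}.
\end{equation}
Let $f$ have mean zero and degree at most four, and let $U$ solve $\EE\la ADU,DF\ra=\EE[fF]$ for all $F\in\DD$. Then $U$ has degree at most four and $\cE(U)^{1/2}=\|f\|_-$. Taking for $F$ truncations of $\rho$, we deduce from \eqref{eq:holder} that
\begin{equation}\label{eq:dual}
|\EE[\rho f]|\le c\,I^{1/2}\|f\|_- .
\end{equation}
By \eqref{eq:apriori} and \eqref{eq:FP},
\[
I\le\EE[\rho(f_\Psi-\BB G)]+\nu\,\EE\la QD\rho,DG\ra-\nu\,\EE[\rho\la C\omega,DG\ra].
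\]
The random variable $\la C\omega,DG\ra$ is odd, hence of mean zero, and its norm is at most $c\,\cE(G)^{1/2}$. Apply \eqref{eq:dual} to the first and third terms, and \eqref{eq:holder} to the second.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate}]
By the logarithmic Sobolev inequality, $\Ent(\mu_\nu|\gamma)=\EE[\rho_\nu\log\rho_\nu]\le cI(\rho_\nu)$. In view of \eqref{eq:apriori}, we may assume that $\nu$ is small.

Let $f=\EE_Lf_\Psi$, so that $\|f_\Psi-f\|_-\le cL^{-s}$. For dyadic $K$ with $L\le K/\log K$, take $G_K$ from Lemma \ref{lem:corrector}. The $\varphi_k$ are linear, so $G_K$ is a real odd cubic. By \eqref{eq:bbound} and the orthogonality of the $B_l$,
\[
\sum_k\|\BB\varphi_k\|^2\le cL^2\log(2L)\le cK^2.
\]
It follows that $\|\BB G_K\|\le cK^2$ and $\cE(G_K)^{1/2}\le cK^{s+1}$. Moreover, for $F\in\DD$,
\begin{equation}\label{eq:error}
\EE[F(\BB G_K-f)]=\EE[(F-\EE_KF)\,\BB G_K]\le c\,K^2\|F-\EE_KF\|.
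\end{equation}

If $s>2$, take $L=K/\log K$. Then \eqref{eq:tail}, \eqref{eq:variational} and \eqref{eq:error} give
\[
I(\rho_\nu)^{1/2}\le c\,(K^{2-s}+\nu K^{s+1}),
\]
and we choose $K$ comparable to $\nu^{-1/(2s-1)}$.

If $s=2$, take $L=\nu^{-1/16}$. Let $G$ be the average of the $G_K$ over the dyadic $K\in[\nu^{-1/8},\nu^{-1/4}]$, whose number $n$ is comparable to $|\log\nu|$. By \eqref{eq:tail}, \eqref{eq:error} and the Cauchy--Schwarz inequality, $\|\BB G-f\|_-\le cn^{-1/2}$. Hence
\[
I(\rho_\nu)^{1/2}\le c\,(n^{-1/2}+\nu^{1/8}+\nu^{1/4}),
\]
which completes the proof of Theorem \ref{thm:main}.
\end{proof}

The force $\Psi$ injects enstrophy at the rate $\nu\tr C$. In the limit, none of it is dissipated at finite wavenumbers.

\begin{corollary}\label{cor:flux}
If $s\ge2$, the mean enstrophy flux through wavenumber $K$ satisfies
\[
\lim_{K\to\infty}\ \lim_{\nu\to0}\ \frac1\nu\int\la P_K\omega,\uu\cdot\nabla\omega\ra\,\dd\mu_\nu=\tr C .
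\]
\end{corollary}

\begin{proof}
By \eqref{eq:FP} with $G=\frac12\|P_K\omega\|_{L^2}^2$, the quantity under the limits equals
\[
\tr(P_KC)-\sum_{|k|\le K}\lambda_k\,\EE[\rho_\nu(|\omega_k|^2-1)].
\]
The sum tends to zero with $\nu$, because $\rho_\nu\to1$ in $L^r(\gamma)$ for some $r>1$.
\end{proof}

\begin{remark}\label{rmk:zero}
For $s\ge2$, letting first $\nu\to0$ and then $\theta\to0$ gives the Dirac mass at zero. This is the answer found in \cite{BCG16} for relaxation enhancing flows. If instead $\theta=0$ from the start and $\Psi\ne0$, the energy and enstrophy balances exclude that limit, as in \cite{KS12}. An arbitrarily cold heat bath therefore changes the inviscid limit completely.
\end{remark}

\subsection{Relaxation enhancement}
Let $\Psi=0$, and let $\mathcal P^{\nu,N}_t$ be the Markov semigroup of the Galerkin system. It acts on the functions of $P_N\omega$ in $L^2(\gamma)$. For fixed $N$, its relaxation time is of order $\nu^{-1}$, because the truncated enstrophy is conserved by the nonlinearity. As the truncation is removed, the nonlinearity becomes relaxation enhancing in the sense of \cite{CKRZ08}.

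\begin{theorem}\label{thm:relax}
Let $s\ge2$. For all $\tau,\delta>0$ there are $\nu_0$ and $N_0$ such that
\[
\|\mathcal P^{\nu,N}_{\tau/\nu}F\|\le\delta\|F\|
\]
whenever $\nu<\nu_0$, $N>N_0$ and $\EE F=0$.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the generator. Smooth compactly supported functions form a core for it, since radial cutoffs commute with $\BB^N$. We use Wei's form of the Gearhart--Pr\"uss theorem \cite{W21}: the generator $\mathcal L$ of a contraction semigroup on a Hilbert space satisfies $\|\e^{t\mathcal L}\|\le\e^{\pi/2-t\Gamma}$, where
\[
\Gamma=\inf\{\|(\mathcal L-i\alpha)F\|:\alpha\in\RR,\ \|F\|=1\}.
\]
Applying this on mean-zero functions, we need only show that $\Gamma/\nu\to\infty$ as $\nu\to0$ and $N\to\infty$.

If this fails, there are $\nu_n\to0$, $N_n\to\infty$, $\alpha_n\in\RR$ and mean-zero $F_n$ with $\|F_n\|=1$ such that
\[
\|(\mathcal L_n-i\alpha_n)F_n\|\le c\,\nu_n.
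\]
Pairing with $\overline{F_n}$ and taking real parts gives $\cE(F_n)\le c$. A subsequence converges in $L^2(\gamma)$ to some $F\in\DD$ with $\EE F=0$ and $\|F\|=1$. For every $G\in\CC$,
\[
\EE[F_n\BB G]+i\alpha_n\EE[F_nG]\to0.
\]
Choosing $G$ with $\EE[FG]\ne0$, we see that $\alpha_n$ converges. Thus $F$ is a nonconstant eigenfunction, contrary to Theorem \ref{thm:spec}.
\end{proof}

\subsection{The Landau--Lifshitz heat bath}
In fluctuating hydrodynamics it is the velocity that is white at equilibrium. This corresponds to replacing $A^{1/2}$ by $A^{1/2}(-\Delta)^{1/2}$ in the last term of \eqref{eq:NS}; see \cite{GT20} for the resulting equation with $s>1$. We use the unknown $\xi=(-\Delta)^{-1/2}\omega$, and keep the preceding notation with $\xi$ in place of $\omega$. The equation has the same form as before, with $\Psi$ replaced by $(-\Delta)^{-1/2}\Psi$ and $b$ by
\[
\tilde b(p,q)=\frac{|p||q|}{|p+q|}\,b(p,q),\qquad|\tilde b(p,q)|\le|p+q| .
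\]
The untruncated nonlinearity is no longer in $L^2(\gamma)$, so we state the result for the Galerkin densities.

\begin{theorem}\label{thm:LL}
For the Landau--Lifshitz heat bath and any $s>1$, we have $\EE[\rho_\nu^N\log\rho_\nu^N]\to0$ as $\nu\to0$ and $N\to\infty$, with no relation required between the two.
\end{theorem}

\begin{proof}
The truncated vector field is divergence-free and conserves the energy $\frac12\|P_N\xi\|_{L^2}^2$. Hence \eqref{eq:apriori} holds. So does \eqref{eq:variational}, with $\rho_\nu^N$, $\EE_Nf_\Psi$ and $\BB^N$ in place of $\rho_\nu$, $f_\Psi$ and $\BB$.

Fix $L$ and let $f=\EE_Lf_\Psi$. For large dyadic $K$, define $\Theta_k$ by \eqref{eq:Theta} with $\tilde b$ in place of $b$, and define $G_K$ as in Lemma \ref{lem:corrector}. For $N\ge5K$, the same argument as before gives $\EE_K\BB^NG_K=f$. Now $Z_k\ge cK^2$ and $|v|\le c_LK^{-2}$, so that
\[
\|\Theta_k\|\le c_LK^{-1},\qquad\cE(G_K)^{1/2}\le c_LK^{s-1}.
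\]
The truncation of \eqref{eq:cubic} has $O(K^2N^2)$ coefficients, each of size at most $c_LK^{-1}$. Also $\|\BB^N\varphi_k\|\le c_LN$. Therefore $\|\BB^NG_K\|\le c_LN$.

For $5K\le N'\le N$ we have $\EE_{N'}\BB^NG_K=\BB^{N'}G_K$. It follows that $\|\EE_{N'}\BB^NG_K\|\le c_LN'$ for every $N'\ge K$. Splitting $\BB^NG_K-f$ into the orthogonal pieces $(\EE_{2K'}-\EE_{K'})\BB^NG_K$, with $K'\ge K$ dyadic, we obtain
\[
\|\BB^NG_K-f\|_-^2\le c_L\sum_{K'\ge K}(K')^{2-2s}\le c_LK^{2-2s}.
\]
Consequently
\[
I(\rho_\nu^N)^{1/2}\le cL^{-s}+c_L\big(K^{1-s}+\nu K^{s-1}\big).
\]
Let $\nu\to0$ and $N\to\infty$, then $K\to\infty$, and finally $L\to\infty$. The logarithmic Sobolev inequality concludes the proof.
\end{proof}

\end{document}
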